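\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\Cb{\overline{C}}
\newcommand\Zb{\overline{Z}}

\title[Mild boundedness without rational curves]{Mild boundedness of varieties without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

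\begin{document}

\begin{abstract}
Van Bommel, Javanpeykar and Kamenova conjectured that projective varieties without rational curves are mildly bounded. They verified this for two classes of irregular surfaces, and deduced that the arithmetic hyperbolicity of an irregular surface persists along field extensions. We prove their conjecture in every dimension for varieties that can be defined over a proper algebraically closed subfield of the ground field, and in particular over $\CC$. Two test points suffice, which is optimal. Consequently, for projective varieties, persistence can fail only at the first transcendental extension. We also show that mild boundedness is not Zariski open in families. The conjecture remains open over $\Qbar$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is devoted to the following conjecture \cite[Conjecture~1.11]{BJK}.

\begin{conjecture}[van Bommel--Javanpeykar--Kamenova]\label{conj:mb}
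Over an algebraically closed field of characteristic zero, every projective variety without rational curves is mildly bounded.
\end{conjecture}

We first recall what this means. Let $k$ be an algebraically closed field, and let $V$ and $X$ be varieties over $k$ with $V$ integral. We call a non-empty finite subset $\Sigma\subset V(k)$ a \emph{test set for $X$} if the restriction map
\[
\Hom_k(V,X)\longrightarrow X(k)^{\Sigma},\qquad f\longmapsto f|_\Sigma,
\]
has finite fibres. Following Javanpeykar \cite[Definition~4.1]{Jav}, we call $X$ \emph{mildly bounded} over $k$ if every smooth connected curve over $k$ contains a test set for $X$. A non-constant morphism $\Aff^1\to X$ prevents this, since it can be composed with any polynomial vanishing on $\Sigma$. The conjecture asserts that there is no other obstruction for projective varieties.

The notion was introduced in order to pass from number fields to finitely generated fields in finiteness theorems for rational and integral points. It is known to hold for algebraically hyperbolic varieties \cite{Jav,JK}, for varieties with a quasi-finite period map \cite{JL}, for certain moduli spaces of polarised varieties \cite{JSZ}, and for semi-abelian varieties and semi-abelian schemes over hyperbolic curves \cite{BJK}. In \cite[Theorems~1.12 and 1.13]{BJK}, Conjecture \ref{conj:mb} is proved for surfaces of maximal Albanese dimension and for groupless surfaces with a non-constant map to an abelian variety. Each of these results draws on some further structure of the variety.

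\subsection{Two points suffice}
Our main result uses no geometric property other than the absence of rational curves. It requires instead that the ground field be larger than a field of definition.

\begin{theorem}[Two points suffice]\label{thm:main}
Let $k_0\subsetneq k$ be algebraically closed fields of any characteristic. Let $C$ be a smooth connected curve over $k$ and let $c_1\in C(k)$. Then there is a point $c_2\in C(k)$ such that, for every projective variety $X$ over $k_0$ without rational curves, the map
\[
\Hom_k(C,X_k)\longrightarrow X(k)\times X(k),\qquad f\longmapsto (f(c_1),f(c_2)),
\]
has finite fibres. In particular, $X_k$ is mildly bounded over $k$.
\end{theorem}

The point $c_2$ is independent of $X$. The curve $C$ is not required to descend to any smaller field, and $k$ may be as small as $\overline{\QQ(t)}$. Since every variety can be defined over a field of finite transcendence degree, we obtain the following.

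\begin{corollary}\label{cor:main}
Let $X$ be a projective variety over an algebraically closed field $k$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $k$ has infinite transcendence degree over its prime field, for instance $k=\CC$. Then $X$ is mildly bounded if and only if it has no rational curves.
\item Let $L\supsetneq k$ be algebraically closed. Then $X_L$ is mildly bounded over $L$ if and only if $X$ has no rational curves.
\end{enumerate}
\end{corollary}

One point does not suffice in Theorem \ref{thm:main}: on an elliptic curve, all the maps $z\mapsto n(z-c)$ vanish at $c$. In positive characteristic the assumption $k\neq k_0$ cannot be dropped either. No variety of positive dimension over $\overline{\mathbb F}_p$ is mildly bounded, because infinitely many powers of Frobenius fix a given finite set of points on a curve.

We deduce Theorem \ref{thm:main} from an inequality bounding the degree of $f$ linearly in the geometric heights of $f(c_1)$ and $f(c_2)$ (Proposition \ref{prop:height}). For abelian varieties, comparisons of this kind go back to Dem'janenko, Manin and Silverman; see \cite{Sil}. In place of the group law we use the Hodge index theorem on a fibred surface.

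\subsection{Behaviour in families}
By \cite[Corollary~1.15]{BJK}, mild boundedness passes from a special fibre of a projective family over $\QQ$ to the generic fibre. At a point of codimension at least two, it is enough to assume that the special fibre has no rational curves. Mixed characteristic is allowed.

\begin{theorem}[Generisation from codimension two]\label{thm:gen}
Let $X\to S$ be a projective morphism with $S$ integral and noetherian. Suppose that, for some $s\in S$ with $\dim\OO_{S,s}\geq 2$, the geometric fibre over $s$ has no rational curves. Then the geometric generic fibre is mildly bounded.
\end{theorem}

This applies to varieties which do not descend to a smaller algebraically closed field.

\begin{corollary}\label{cor:red}
Let $k\neq\Qbar$ be algebraically closed of characteristic zero, let $A\subset k$ be a finitely generated subring, and let $\mathcal X$ be a projective $A$-scheme. If the geometric fibre of $\mathcal X$ over some closed point has no rational curves, then $\mathcal X_k$ is mildly bounded over $k$.
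\end{corollary}

According to \cite[Theorem~1.14]{BJK}, the locus of mildly bounded fibres in a projective family is a countable intersection of Zariski open sets. Over $\CC$ we can identify this locus and show that the countable intersection is needed.

\begin{theorem}[Failure of openness]\label{thm:notopen}
Let $X\to S$ be a projective morphism of noetherian schemes over $\CC$. The geometric fibres which are mildly bounded are exactly those without rational curves. There is a flat projective family over a smooth connected complex variety $S$ for which the set of $s\in S(\CC)$ with $X_s$ mildly bounded is non-empty and has dense complement in the Euclidean topology.
\end{theorem}

\subsection{Varieties which need not be proper}
Let $Z$ be an integral variety in characteristic zero. Choose a smooth projective variety $\Zb$, a simple normal crossings divisor $D$ on it, and a proper birational morphism $\Zb\setminus D\to Z$. We say that $Z$ has \emph{pseudo-effective log canonical class} if $K_{\Zb}+D$ is pseudo-effective. This does not depend on the choices.

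\begin{theorem}\label{thm:open}
Let $k$ be algebraically closed of infinite transcendence degree over $\QQ$. Let $X$ be a variety over $k$ all of whose integral closed subvarieties have pseudo-effective log canonical class. Let $C$ be a smooth connected curve of genus $g$ with $r$ punctures, and put
\[
N=\dim X+\max(0,2g-2+r).
\]
Then there is a set $\Sigma\subset C(k)$ of $2N+1$ points such that $\Hom_k(C,X)\to X(k)^\Sigma$ is injective.
\end{theorem}

By \cite{BDPP}, the hypothesis holds for every proper variety without rational curves, projective or not. Granting logarithmic bend-and-break, for which a proof is given in the recent preprint \cite{CT}, it follows that an arbitrary complex variety is mildly bounded if and only if it receives no non-constant morphism from $\Aff^1$; see Remark \ref{rem:log}.

\subsection{Arithmetic applications}
Let $k$ have characteristic zero. A variety $X$ over $k$ is \emph{arithmetically hyperbolic} if it has a separated finite type model $\mathcal X$ over a finitely generated subring $A\subset k$ such that $\mathcal X(A')$ is finite whenever $A\subset A'\subset k$ and $A'$ is finitely generated. The Persistence Conjecture \cite[Conjecture~1.20]{BJK} predicts that $X_L$ is then arithmetically hyperbolic for every algebraically closed field $L\supset k$. We prove it for all projective varieties from the first transcendental extension onwards.

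\begin{theorem}[Persistence after one step]\label{thm:pers}
Let $k_0\subsetneq k\subset L$ be algebraically closed fields of characteristic zero and let $X$ be a projective variety over $k_0$. If $X_k$ is arithmetically hyperbolic, then so is $X_L$.

Likewise, let $X$ be a projective variety over a finitely generated field $K$ of characteristic zero. If $X(M)$ is finite for every finite extension $M$ of $K(t)$, then $X(M)$ is finite for every finitely generated extension $M$ of $K$.
\end{theorem}

The Persistence Conjecture also holds for the varieties in Corollary \ref{cor:red}, by Proposition \ref{prop:crit}.

Over number fields, \cite[Theorem~1.17]{BJK} proves persistence for surfaces with a non-constant map to an abelian variety. The recent preprint of Guo, Hou and Xie \cite{GHX} on entire curves in surfaces allows us to gain one dimension.

\begin{theorem}\label{thm:three}
Let $X$ be a projective variety over a finitely generated field $K$ of characteristic zero. Suppose that $X_{\overline K}$ has a morphism to an abelian variety with fibres of dimension at most two. If $X(K')$ is finite for every finite extension $K'/K$, then $X(M)$ is finite for every finitely generated extension $M/K$.
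\end{theorem}

This covers every geometrically integral threefold with a non-constant map to an abelian variety. The substantial input for this last theorem is \cite{GHX}, and the case of surfaces already follows from \cite{GHX} and \cite[Theorem~1.7]{Jav}. None of our other theorems depends on \cite{GHX} or \cite{CT}.

\subsection{What is left open}
We do not prove Conjecture \ref{conj:mb} in full. Our results show that a counterexample $X$ over $k$ cannot be defined over any proper algebraically closed subfield of $k$. Moreover, either $k=\Qbar$, or every closed fibre of every projective model of $X$ over a finitely generated ring geometrically contains a rational curve. We also do not prove persistence from $\Qbar$ to $\overline{\QQ(t)}$ in general. Proofs of the Bombieri--Lang conjecture have recently been announced (see \cite[\S1]{GHX}), but that conjecture concerns varieties of general type. As far as we know, arithmetic hyperbolicity has not been shown to imply general type.

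\subsection{Outline}
Section \ref{sec:prelim} collects three standard facts. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and applied to families in Section \ref{sec:families}. Section \ref{sec:open} treats non-proper varieties by an independent argument. The arithmetic applications are in Sections \ref{sec:pers} and \ref{sec:three}.

\begin{con}
A variety is a separated scheme of finite type over a field. The letter $k$ denotes an algebraically closed field, of characteristic zero from Section \ref{sec:open} on. Unless otherwise stated, a curve $C$ is smooth and connected, and $\Cb$ is its smooth projective model. If $X$ is projective with an ample line bundle $\mathcal L$, the degree of $f\colon C\to X$ is the degree of the pull-back of $\LL$ to $\Cb$.
\end{con}

\section{Maps to varieties without rational curves}\label{sec:prelim}

As in \cite{JK}, a proper variety over $k$ is called \emph{pure} if every morphism from $\PP^1$ to it is constant. Purity is unchanged by extending the algebraically closed ground field. Since rational curves specialise to unions of rational curves, purity of the geometric fibres of a projective morphism is stable under generisation \cite[\S II.2]{Kol}. As noted in the introduction, mildly bounded projective varieties are pure.

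\begin{lemma}[{\cite[Proposition~6.2]{GLL}}]\label{lem:ext}
Let $T$ be a regular integral noetherian scheme and let $Z\to T$ be a proper morphism with pure geometric fibres. Then every rational section of $Z\to T$ extends to a section.
\end{lemma}

\begin{lemma}[Mori]\label{lem:bb}
Let $X$ be a pure projective variety and $C$ a curve over $k$. For $c\in C(k)$, $x\in X(k)$ and $d\geq0$, only finitely many $f\colon C\to X$ of degree at most $d$ satisfy $f(c)=x$.
\end{lemma}
\begin{proof}
These maps are the $k$-points of a subscheme of finite type of $\underline{\Hom}_k(\Cb,X)$. If it had positive dimension, bend-and-break \cite[Proposition~3.1]{Deb} would give a rational curve through $x$.
\end{proof}

The third fact is a familiar form of the Hodge index theorem.

\begin{lemma}\label{lem:hodge}
Let $N$, $F$ and $P$ be nef divisors on a smooth projective surface, with $P^2>0$. Then
\[
(N\cdot F)\,P^2\leq 2\,(N\cdot P)(F\cdot P).
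\]
\end{lemma}
\begin{proof}
Write $N\equiv aP+N_0$ and $F\equiv bP+F_0$ with $N_0$ and $F_0$ orthogonal to $P$. Then $a=(N\cdot P)/P^2$ and $b=(F\cdot P)/P^2$ are non-negative. From $N^2\geq0$ and $F^2\geq0$ we get $-N_0^2\leq a^2P^2$ and $-F_0^2\leq b^2P^2$. The intersection form is negative definite on the orthogonal complement of $P$, so $N_0\cdot F_0\leq abP^2$ by Cauchy--Schwarz. Hence $N\cdot F\leq 2abP^2$.
\end{proof}

\section{Bounding the degree by two heights}\label{sec:main}

Fix an algebraically closed subfield $\kappa\subset k$ over which $k$ has transcendence degree one, a curve $C$ of genus $g$ over $k$, and a point $c_1\in C(k)$.

\subsection{Two sections supporting a big divisor}
By a \emph{base} we mean a projective curve $B$ over $\kappa$ together with a $\kappa$-embedding $\kappa(B)\subset k$. A \emph{model} of $\Cb$ over $B$ is a smooth projective connected surface $Y$ over $\kappa$ with a flat morphism $Y\to B$ and an isomorphism $Y\times_B\Spec k\cong\Cb$. A point of $\Cb(k)$ which is rational over $\kappa(B)$ gives a section of $Y\to B$. As $Y$ is smooth over $\kappa$, every section lies in the locus where $Y\to B$ is smooth.

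Let $B'$ be a base with $\kappa(B)\subset\kappa(B')$. The surface $Y\times_BB'$ is integral, being flat over $B'$ with integral generic fibre. Let $Y'$ be a resolution of it which is an isomorphism over the regular locus. Then $Y'$ is a model over $B'$, which we call a \emph{base change} of $Y$. The morphism $\rho\colon Y'\to Y$ has degree $[\kappa(B'):\kappa(B)]$. No modification takes place above the smooth locus of $Y\to B$. Therefore the pull-back under $\rho$ of a section, viewed as a divisor, is exactly the corresponding section of $Y'\to B'$.

\begin{lemma}\label{lem:big}
There exist a point $c_2\in C(k)$, a model $Y\to B$ on which $c_1$ and $c_2$ give sections $\Gamma_1$ and $\Gamma_2$, and integers $a_1,a_2\geq0$ such that $P=a_1\Gamma_1+a_2\Gamma_2$ is nef and $P^2>0$.
\end{lemma}
\begin{proof}
By semi-stable reduction \cite[\S10.4]{Liu}, there is a model $\pi\colon Y_0\to B_0$ with reduced fibres on which $c_1$ and the points of $\Cb\setminus C$ give sections. The morphism $\pi$ is smooth outside a finite set $Q\subset Y_0$. Let $\Gamma$ be the section given by $c_1$, let $F$ be a closed fibre, let $H$ be a very ample divisor, and put $\omega=K_{Y_0}-\pi^*K_{B_0}$.

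For large $n$, the system $|nF|$ is free of base points, so $H+nF$ is very ample. By Bertini's theorem there is a smooth connected curve $D\in|H+nF|$ which avoids $Q$ and differs from the sections just mentioned. The morphism $D\to B_0$ is finite of degree $e=H\cdot F$, independent of $n$. Choose an embedding $\kappa(D)\subset k$ over $\kappa(B_0)$. This makes $B:=D$ a base, and the composite $\Spec k\to D\to Y_0$ defines a point $c_2\in C(k)$.

Let $\rho\colon Y\to Y_0$ be a base change to $B$. We have $\Gamma_1=\rho^*\Gamma$, and $\rho$ maps $\Gamma_2$ isomorphically onto $D$. Since $D$ avoids $Q$, the normal bundle of $\Gamma_2$ is the restriction to $D$ of the relative tangent bundle of $\pi$. Consequently,
\[
\Gamma_1^2=e\,\Gamma^2,\qquad
\Gamma_1\cdot\Gamma_2=\Gamma\cdot D=\Gamma\cdot H+n,\qquad
\Gamma_2^2=-\omega\cdot D=-\omega\cdot H-(2g-2)n.
\]
Put $a_1=\Gamma_1\cdot\Gamma_2$ and $a_2=\max(1,-\Gamma_1^2)$. The integer $a_2$ is independent of $n$, and
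\[
P\cdot\Gamma_1=a_1(\Gamma_1^2+a_2)\geq0,\qquad
P\cdot\Gamma_2=a_1^2+a_2\Gamma_2^2=n^2+O(n).
\]
Take $n$ so large that $P\cdot\Gamma_2>0$. The effective divisor $P$ then meets each of its components non-negatively, so it is nef, and $P^2\geq a_2\,P\cdot\Gamma_2>0$.
\end{proof}

\subsection{The height inequality}
Fix data as in Lemma \ref{lem:big}. Let $X$ be a projective variety over $\kappa$ with an ample line bundle $\LL$. Every $x\in X(k)$ comes from a morphism $x_{B'}\colon B'\to X$ for some base $B'$ over $B$. Its geometric height
\[
h(x)=\frac{\deg x_{B'}^*\LL}{[\kappa(B'):\kappa(B)]}
\]
does not depend on $B'$.

\begin{proposition}\label{prop:height}
If $X$ is pure, every morphism $f\colon C\to X_k$ satisfies
\[
\deg f\leq\frac{2(a_1+a_2)}{P^2}\,\bigl(a_1h(f(c_1))+a_2h(f(c_2))\bigr).
\]
\end{proposition}
\begin{proof}
The extension of $f$ to $\Cb$ is defined over $\kappa(B')$ for some base $B'$ over $B$, say of degree $\delta$. Let $\rho\colon Y'\to Y$ be a base change to $B'$. Then $f$ defines a rational map $Y'\dashrightarrow X$ over $\kappa$. By Lemma \ref{lem:ext}, applied to $X\times Y'\to Y'$, it is a morphism $\phi\colon Y'\to X$. In particular, $N=\phi^*\LL$ is nef.

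Let $F'$ be a closed fibre of $Y'\to B'$ and let $\Gamma_i'$ be the section given by $c_i$. The divisor $P'=\rho^*P=a_1\Gamma_1'+a_2\Gamma_2'$ is nef. The restriction of $\phi$ to $\Gamma_i'\cong B'$ is the morphism attached to $f(c_i)$. Hence
\begin{gather*}
N\cdot F'=\deg f,\qquad P'^2=\delta P^2,\qquad F'\cdot P'=a_1+a_2,\\
N\cdot P'=\delta\bigl(a_1h(f(c_1))+a_2h(f(c_2))\bigr).
\end{gather*}
Now apply Lemma \ref{lem:hodge} on $Y'$ and cancel $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $k_0$ is algebraically closed and $k\neq k_0$, a transcendence basis $T$ of $k/k_0$ contains an element $t$. Let $\kappa$ be the algebraic closure of $k_0(T\setminus\{t\})$ in $k$, and choose $c_2$ by Lemma \ref{lem:big}. These choices do not involve $X$.

Let $X$ be pure and projective over $k_0$. Then $X_\kappa$ is pure. By Proposition \ref{prop:height}, the morphisms $C\to X_k$ with prescribed values at $c_1$ and $c_2$ have bounded degree. By Lemma \ref{lem:bb} they are finite in number.
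\end{proof}

\begin{remark}
If $C$ and $c_1$ are defined over $k_0$, then every $c_2\in C(k)\setminus C(k_0)$ works. Indeed, choose $t\in k_0(c_2)$ in the proof above, so that $c_2$ makes $B=\Cb_\kappa$ a base. On $Y=B\times B$, the section $\Gamma_1$ is constant and $\Gamma_2$ is the diagonal. The divisor $P=2g\Gamma_1+\Gamma_2$ satisfies $P\cdot\Gamma_1=1$ and $P\cdot\Gamma_2=2$, so it has the properties in Lemma \ref{lem:big}. Thus, given $X$, $C$ and $c_1$ over $\CC$, all but countably many $c_2$ work.
\end{remark}

\section{The mildly bounded locus of a family}\label{sec:families}

\subsection{Generisation}
For $\QQ$-algebras, the next statement is a case of \cite[Corollary~1.15]{BJK}. We need it in mixed characteristic as well, and give a direct proof.

\begin{proposition}\label{prop:dvr}
Let $X$ be a projective scheme over a discrete valuation ring $R$. If its geometric special fibre is mildly bounded, then so is its geometric generic fibre.
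\end{proposition}
\begin{proof}
Both geometric fibres are pure. We measure degrees with a relatively ample line bundle. Let $k$ be an algebraic closure of the fraction field $K$ of $R$, and let $\overline R$ be a valuation ring of $k$ dominating $R$. It is henselian, and its residue field $\kappa$ is an algebraic closure of that of $R$. For each finite extension $K'/K$ in $k$, the ring $R'=\overline R\cap K'$ is a discrete valuation ring.

Let $C$ be a curve over $k$. After replacing $R$ by some $R'$, we may assume that $\Cb$ has a semi-stable model $\mathcal C$ over $R$. Let $U_1,\dots,U_r$ be the connected components of the smooth locus of $\mathcal C_\kappa$, and choose a test set $\Sigma_j\subset U_j(\kappa)$ for $X_\kappa$. By Hensel's lemma, each point of $\Sigma_j$ has infinitely many lifts to $\mathcal C(\overline R)=\Cb(k)$, so it has a lift in $C(k)$. Let $\Sigma\subset C(k)$ consist of one such lift for each point of each $\Sigma_j$.

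A morphism $f\colon\Cb\to X_k$ is defined over some $K'$. The minimal resolution $\mathcal C'$ of $\mathcal C_{R'}$ is semi-stable, and its geometric special fibre arises from $\mathcal C_\kappa$ by inserting chains of rational curves at nodes \cite[Corollary~10.3.25]{Liu}. By Lemma \ref{lem:ext}, $f$ extends to $\mathcal C'\to X$. This morphism contracts the inserted chains and induces maps $f_j\colon U_j\to X_\kappa$. By flatness,
\[
\deg f=\sum_{j=1}^r\deg f_j.
\]
The restriction $f|_\Sigma$ determines each $f_j|_{\Sigma_j}$, and therefore leaves finitely many possibilities for $f_j$. Thus the morphisms with a given restriction to $\Sigma$ have bounded degree. By Lemma \ref{lem:bb}, $\Sigma$ is a test set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $A=\OO_{S,s}$, with maximal ideal $\mathfrak m$ and a system of parameters $t_1,\dots,t_d$, where $d\geq2$. Put $A'=A[t_2/t_1,\dots,t_d/t_1]$. Parameters are analytically independent \cite[Theorem~14.5]{Mat}, so $A'/\mathfrak mA'$ is a polynomial ring in $d-1$ variables over the residue field $\kappa(s)$. The prime $\mathfrak p=\mathfrak mA'$ is the radical of $t_1A'$, and hence has height one. By the Krull--Akizuki theorem, $A'_{\mathfrak p}$ is dominated by a discrete valuation ring $R$ with the same fraction field.

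The residue field of $R$ is transcendental over $\kappa(s)$. Thus the geometric special fibre of $X_R$ is the base change of the pure variety $X_{\overline{\kappa(s)}}$ to a strictly larger algebraically closed field. It is mildly bounded by Theorem \ref{thm:main}, and Proposition \ref{prop:dvr} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:red}]
Let $k_0$ be the algebraic closure in $k$ of the fraction field of $A$. The variety $\mathcal X_{k_0}$ is pure. If $k_0\neq k$, apply Theorem \ref{thm:main}. If $k_0=k$, then $A$ is not algebraic over $\mathbb Z$, so its local rings at closed points have dimension at least two. In this case apply Theorem \ref{thm:gen}.
\end{proof}

\subsection{Kummer varieties}

\begin{proof}[Proof of Theorem \ref{thm:notopen}]
Every residue field of $S$ contains $\CC$, so the first assertion follows from Corollary \ref{cor:main}(i).

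For the second, let $S$ be a connected component of the moduli space of principally polarised complex abelian threefolds with full level $3$ structure. Let $\mathcal A\to S$ be the universal family and put $X=\mathcal A/\{\pm1\}$. This family is flat and projective, and its fibres are the Kummer varieties $\mathcal A_s/\{\pm1\}$. Pirola \cite{Pir} proved that the Kummer variety of a very general abelian variety of dimension at least three has no rational curves. Hence a very general fibre is mildly bounded.

On the other hand, if $\mathcal A_s$ has a period matrix with entries in $\QQ(i)$, it is isogenous to the cube of $\CC/\mathbb Z[i]$. It then has an elliptic curve $E$ as a subgroup, and $X_s$ contains the rational curve $E/\{\pm1\}$. Such period matrices are dense in the Siegel upper half-space.
\end{proof}

\section{Fields of definition of maps from a curve}\label{sec:open}

In the proof of \cite[Proposition~5.2]{BJK}, a very general point is used to separate countably many morphisms. We use several independent generic points to separate morphisms which move in families of bounded dimension.

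\begin{lemma}\label{lem:trdeg}
In the situation of Theorem \ref{thm:open}, suppose that $X$ and $C$ are the base changes of $X_1$ and $C_1$ over an algebraically closed subfield $k_1\subset k$. Then every $f\colon C\to X$ is defined over a subfield of transcendence degree at most $N$ over $k_1$.
\end{lemma}
\begin{proof}
Let $Z\subset X_1$ be the closure of the image of $C\to X\to X_1$, with its reduced structure. Choose a pair $(\Zb,D)$ and a proper birational morphism $\Zb\setminus D\to Z$ over $k_1$ as in the introduction. By assumption, $K_{\Zb}+D$ is pseudo-effective. The generic point of $C$ maps to that of $Z$. By properness, $f$ lifts to $\Zb\setminus D$, and the lift extends to $\overline f\colon\Cb\to\Zb_k$.

Regard $\overline f$ as a $k$-point of $\underline{\Hom}_{k_1}(\Cb_1,\Zb)$ and let $M$ be the reduced closure of its image. Then $f$ is defined over $k_1(M)\subset k$, so we must show that $\dim M\leq N$. The evaluation map $\Phi\colon\Cb_1\times M\to\Zb$ is dominant. Put $\Delta=\Cb_1\setminus C_1$. After shrinking $M$, we may assume that it is smooth and that $\Phi^{-1}(D)\subset\Delta\times M$ as sets.

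Let $m\in M(k_1)$ be general, let $\Phi_m\colon\Cb_1\to\Zb$ be the corresponding map, and put $E=\Phi_m^*T_{\Zb}(-\log D)$. Since $\Phi_m$ moves in a dominant family,
\[
\deg E=-\deg\Phi_m^*(K_{\Zb}+D)\leq0.
\]
The logarithmic differential of $\Phi$ gives a morphism
\[
T_{\Cb_1}(-\Delta)\oplus(T_mM\otimes\OO_{\Cb_1})\longrightarrow E,
\]
which is generically surjective because the characteristic is zero. The induced map $T_mM\to H^0(E)$ is injective: its composite with $H^0(E)\to H^0(\Phi_m^*T_{\Zb})$ is the inclusion into the tangent space of the Hom-scheme.

Let $E'\subset E$ be the saturation of the subsheaf generated by $H^0(E)$. Then $T_{\Cb_1}(-\Delta)\to E/E'$ is generically surjective. Hence $E/E'$ is zero or a line bundle of degree at least $2-2g-r$, and so $\deg E'\leq\max(0,2g-2+r)$. If $E'$ has rank $e$, suitable global sections give an injection $\OO^{\oplus e}\to E'$ whose cokernel has length $\deg E'$. Therefore
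\[
\dim M\leq h^0(E)=h^0(E')\leq e+\deg E'\leq N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Choose $k_1$ as in Lemma \ref{lem:trdeg} of finite transcendence degree over $\QQ$. There are points $c_1,\dots,c_{2N+1}\in C(k)$ such that $k_1(c_1,\dots,c_{2N+1})$ has transcendence degree $2N+1$ over $k_1$. Let $f\neq f'$ be morphisms $C\to X$. By Lemma \ref{lem:trdeg}, both are defined over a field $F$ of transcendence degree at most $2N$ over $k_1$. Their equaliser is finite and defined over $F$, so its points are algebraic over $F$. It therefore cannot contain all the $c_i$.
\end{proof}

\begin{remark}\label{rem:log}
Logarithmic bend-and-break is the following assertion. If $D$ is a simple normal crossings divisor on a smooth projective variety $\Zb$ and $\Gamma\not\subset D$ is an integral curve with $(K_{\Zb}+D)\cdot\Gamma<0$, then a general point of $\Gamma$ lies in the image of a non-constant morphism $\Aff^1\to\Zb\setminus D$. It was conjectured by Keel and McKernan \cite[Conjecture~1.11]{KM}, and Chen and Tseng \cite{CT} have recently given a proof of their conjecture.

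Grant this assertion, and suppose that an integral closed subvariety $Z\subset X$ does not have pseudo-effective log canonical class. By \cite{BDPP}, $K_{\Zb}+D$ is negative on a covering family of curves. A general member meets the locus where $\Zb\setminus D\to Z$ is an isomorphism, so we obtain a non-constant morphism $\Aff^1\to X$. Thus, for $k$ as in Theorem \ref{thm:open}, a variety is mildly bounded if and only if it receives no such morphism.
\end{remark}

\section{From mild boundedness to persistence}\label{sec:pers}

We first pass from curves to sources of any dimension, by cutting with ample divisors as in \cite[\S\S8--9]{JK}.

\begin{lemma}\label{lem:higher}
Let $X$ be a mildly bounded projective variety over $k$. Then every integral variety $V$ over $k$ contains a test set for $X$.
\end{lemma}
\begin{proof}
Let $n=\dim V$, which we may take to be positive. Shrinking $V$, we may assume that it is open in a smooth projective variety $\overline V$. By Lemma \ref{lem:ext}, morphisms $V\to X$ extend to $\overline V$. Let $\LL$ be ample on $X$ and let $H$ be very ample on $\overline V$. The intersection of $V$ with $n-1$ general members of $|H|$ is a curve; let $\Sigma$ be a test set on it. Consider the morphisms $f\colon\overline V\to X$ with a given restriction to $\Sigma$. They have finitely many restrictions to this curve, so $f^*\LL\cdot H^{n-1}$ is bounded.

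Let $\Omega$ be an algebraic closure of $k(V)$, let $\eta\in\overline V(\Omega)$ be the tautological point, and let $c\in\Sigma$. Choose an integral closed curve $C'\subset\overline V_\Omega$, possibly singular, through $c$ and $\eta$. For some $a>0$, it is a component of a one-dimensional intersection of $n-1$ members of $|aH|$. As $f^*\LL$ is nef,
\[
f^*\LL\cdot C'\leq a^{n-1}\,f^*\LL\cdot H^{n-1}.
\]
By Lemma \ref{lem:bb}, applied over $\Omega$ to the normalisation of $C'$, there are finitely many possibilities for $f(\eta)$. This value determines $f$.
\end{proof}

Part (i) of the next proposition is the criterion of \cite[Theorem~1.6]{Jav} in the form \cite[Corollary~7.3]{BJK}. We include the argument because it also gives part (ii), without the arithmetically-pure models used in \cite[\S8.1]{BJK}.

\begin{proposition}\label{prop:crit}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be a mildly bounded, arithmetically hyperbolic projective variety over $k$. Then $X_L$ is arithmetically hyperbolic for every algebraically closed field $L\supset k$.
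\item Let $X$ be a projective variety over a field $K$ of characteristic zero with $X_{\overline K}$ mildly bounded. If $X(K')$ is finite for every finite extension $K'/K$, then $X(M)$ is finite for every finitely generated extension $M/K$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\mathcal X$ over $A$ be a model as in the definition of arithmetic hyperbolicity, and let $R\subset L$ be a finitely generated ring containing $A$. Let $V$ be the spectrum of the $k$-subalgebra of $L$ generated by $R$. Then $\mathcal X(R)$ injects into $\Hom_k(V,X)$. Choose a test set $\Sigma\subset V(k)$ by Lemma \ref{lem:higher}. Each point of $\Sigma$ gives an $A$-algebra homomorphism $R\to k$, and the images of these homomorphisms generate a finitely generated subring $A'\subset k$. Evaluation at $\Sigma$ maps $\mathcal X(R)$ to the finite set $\mathcal X(A')^\Sigma$ with finite fibres.

(ii) Write $M$ as the fraction field of a smooth $K$-algebra $R$. By Lemma \ref{lem:ext}, we have $X(M)=X(R)$. Argue as in (i) with $k=\overline K$ and $L=\overline M$. The images of the finitely many homomorphisms $R\to\overline K$ now generate a finite extension $K'$ of $K$, and $X(R)\to X(K')^\Sigma$ has finite fibres.
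\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
In both statements, a rational curve would contradict the finiteness assumption. Hence $X_k$, respectively $X_{\overline{K(t)}}$, is mildly bounded by Theorem \ref{thm:main}. Apply Proposition \ref{prop:crit}(i) over $k$, respectively Proposition \ref{prop:crit}(ii) over $K(t)$.
\end{proof}

\section{Application to irregular threefolds}\label{sec:three}

A projective variety is \emph{groupless} if it receives no non-constant morphism from an abelian variety. Groupless varieties are pure, since $\PP^1$ is dominated by an elliptic curve. We use the following consequence of \cite[Theorem~1.1]{GHX}.

\begin{theorem}[Guo--Hou--Xie]\label{thm:ghx}
No holomorphic map from $\CC$ to a smooth complex projective surface of general type has Zariski dense image.
\end{theorem}

\begin{lemma}\label{lem:brody}
Let $Z$ be a groupless complex projective variety of dimension at most two. Then every holomorphic map $\CC\to Z$ is constant.
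\end{lemma}
\begin{proof}
Suppose not, and replace $Z$ by the Zariski closure of the image. The map lifts to a resolution $\widetilde Z$. If $\widetilde Z$ is a curve, it has genus at most one, a contradiction. If it is a surface, it is not of general type by Theorem \ref{thm:ghx}. By the classification of surfaces, together with \cite{MM} for K3 surfaces, it is then covered by curves of geometric genus at most one or is birational to an abelian surface. The first case contradicts grouplessness. So does the second, since a rational map from an abelian surface to $Z$ is a morphism by Lemma \ref{lem:ext}.
\end{proof}

The next proof follows the fibration argument of \cite[Lemma~8.2]{BJK}, with Lemma \ref{lem:brody} in place of the Grauert--Manin theorem.

\begin{proposition}\label{prop:fib}
Let $\varphi\colon X\to Y$ be a morphism of projective varieties over $k$ whose closed fibres are groupless of dimension at most two. If $Y$ is mildly bounded, then so is $X$.
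\end{proposition}
\begin{proof}
Let $\Sigma$ be a test set for $Y$ on a curve $C$. We claim that it is a test set for $X$. Otherwise there are pairwise distinct morphisms $f_1,f_2,\ldots\colon\Cb\to X$ which agree on $\Sigma$. Passing to a subsequence, we may assume that $\nu=\varphi\circ f_n$ is independent of $n$. Choose a finite cover $C'\to\Cb$ of genus at least two and put $W=X\times_YC'$, formed using $\nu$. The $f_n$ give infinitely many sections of $W\to C'$ through one point.

These countably many data descend to a countable algebraically closed subfield $k_1\subset k$, which we embed in $\CC$. Every closed fibre of $W_\CC\to C'_\CC$ has dimension at most two. It is also groupless: a non-constant map to it from an abelian variety would spread out and specialise to such a map to a fibre over a $k_1$-point. A holomorphic map $\CC\to W_\CC$ lies in a fibre, as $C'$ has genus at least two, and is therefore constant by Lemma \ref{lem:brody}. By Brody's theorem $W_\CC$ is Kobayashi hyperbolic, so the morphisms $C'_\CC\to W_\CC$ have bounded degree \cite[Theorems~3.6.3 and 5.3.9]{Kob}. This contradicts Lemma \ref{lem:bb}.
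\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Rational points on abelian varieties are potentially dense, so the finiteness assumption implies that $X_{\overline K}$ is groupless \cite[\S3]{Jav}. Abelian varieties are mildly bounded \cite[Proposition~1.9]{BJK}. Hence $X_{\overline K}$ is mildly bounded by Proposition \ref{prop:fib}, and we conclude by Proposition \ref{prop:crit}(ii).
\end{proof}

\end{document}
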